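\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Jacobian bounds by comparison of gradients]{Jacobian bounds for planar $\sigma$-harmonic mappings\\ by comparison of gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alessandrini and Nesi proved that a planar mapping whose components solve $\dv(\sigma\nabla u)=0$, with $\sigma$ H\"older continuous and with quantitatively convex Dirichlet data, is a diffeomorphism whose Jacobian determinant has an a-priori lower bound. We give a short real-variable proof of this theorem. The interior estimate follows from the sign of a $2\times2$ determinant and a finite induction over concentric discs. We use no quasiconformal mappings, no local theory of critical points and no previous invertibility theorem.
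\end{abstract}

\maketitle

\section{Introduction}

In several hybrid imaging methods, the conductivity $\sigma$ of a body $\Omega$ has to be recovered from interior quantities such as $\sigma\nabla u_i\cdot\nabla u_j$, where the potentials $u_i$ solve
\begin{equation}\label{pde}
\dv(\sigma\nabla u)=0\quad\text{in }\Omega,
\end{equation}
see Ammari et al.\ \cite{ABCTF} and the book by Alberti and Capdeboscq \cite{AC}. A mapping $U$ whose components solve \eqref{pde} is called $\sigma$-harmonic. The reconstruction involves the inverse of $DU$, so its stability depends on a lower bound for $\det DU$ which holds for a whole class of conductivities. The sign of the same determinant is used to bound the effective conductivity of composites, Nesi \cite{N}.

Let us recall what is known in the plane. Kneser \cite{K} showed that the harmonic extension of a homeomorphism onto a convex curve is invertible, by proving that no combination $U\cdot\xi$, $\xi\neq0$, has a critical point. Bauman, Marini and Nesi \cite{BMN} obtained $\det DU>0$ for H\"older continuous $\sigma$. Quantitative lower bounds on gradients, for Lipschitz $\sigma$, go back to Alessandrini \cite{A}. Finally, Alessandrini and Nesi \cite[Theorem 2.11]{AN} bounded $\det DU$ from below on $\overline\Omega$ for H\"older continuous, possibly non-symmetric, $\sigma$.

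Their proof estimates $\nabla u$ near the boundary by the Hopf lemma. In the interior it pairs $u$ with its stream function, takes from \cite{BMN} that the resulting mapping is a diffeomorphism, and applies regularity theory to the Beltrami equation solved by the inverse. The invertibility of $U$ is also taken from \cite{BMN}. The later treatments \cite{ANloc,ANglob} use the Stoilow factorization together with the equation for the inverse; see Astala et al.\ \cite{ACFJK} for nonlinear Beltrami equations. Alternatively, one can deduce a uniform bound from the nonvanishing of $\nabla u$ by compactness. The nonvanishing must then be proved first, either by the same tools or by a local analysis of critical points in the manner of Hartman and Wintner \cite{HW}. This suggests the following question.

\medskip
\noindent{\bf Problem 1.}
Can the lower bound on $|\nabla u|$ be carried from the boundary to the interior directly, with no previous information on critical points or on injectivity?
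\medskip

The purpose of this note is to show that it can, and thereby to prove the full theorem of \cite{AN}, which is Theorem \ref{jacobian} below. The argument has two steps. Suppose first that some $\sigma$-harmonic mapping $V=(v_1,v_2)$ with invertible differential is available, and write $\nabla u=F_1\nabla v_1+F_2\nabla v_2$. The Jacobian of $F=(F_1,F_2)$ does not change sign. Hence, if $\nabla u$ has winding number zero along the boundary, $|F|$ is smallest on the boundary (Lemma \ref{comparison}). Next, the same fact produces $V$. The solution with identity boundary values on a disc is nondegenerate in a boundary layer of fixed width. In the remaining smaller disc we compare it with the corresponding solution for that disc. After finitely many steps no disc remains (Lemma \ref{coordinates}).

Several ingredients are borrowed. The boundary estimate follows \cite[Lemmas 2.7, 2.8]{AN}, with the barrier argument of Finn and Gilbarg \cite{FG}; we prove it in full. The passage from $U$ to $U\cdot\xi$ is Kneser's. The field $F$ is the gradient of $u$ in $\sigma$-harmonic coordinates. It was studied by Owhadi and Zhang \cite{OZ}, and it is reminiscent of the generating pairs of Bers \cite{B}. The sign of the Hessian determinant for planar elliptic equations is a classical observation going back to Bernstein, see \cite[Chapter 12]{GT}. Winding numbers of gradients are used to count critical points in \cite{AM} and, together with mollification of $\sigma$, in \cite{ANglob}. What appears to be new is the inductive use of the comparison to construct the coordinates, with bounds.

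Section \ref{core} contains the complete proof. In Section \ref{limits} two known examples show where the regularity of $\sigma$ and the dimension enter.

\section{The lower bounds.}\label{core}

We begin with the definitions of \cite{AN}. We write $B_r$ for the open disc of radius $r$ centred at the origin, and we fix $\alpha\in(0,1]$.

\begin{definition}\label{domain}
A planar domain $\Omega$ is of class $C^{1,\alpha}$ with constants $\rho_0,M_0$ if each $P\in\partial\Omega$ is the origin of Cartesian coordinates in which
\[
\Omega\cap B_{\rho_0}=\{x\in B_{\rho_0}:x_2>\psi(x_1)\},
\]
where $\psi(0)=\psi'(0)=0$ and
$\|\psi\|_\infty+\rho_0\|\psi'\|_\infty+\rho_0^{1+\alpha}[\psi']_\alpha\le M_0\rho_0$ on $[-\rho_0,\rho_0]$.
\end{definition}

Throughout, $\Omega$ is such a domain, bounded and simply connected. Its boundary is a Jordan curve, with length $T$ and exterior unit normal $\nu$. Functions on $\partial\Omega$ are regarded as $T$-periodic functions of the counterclockwise arclength $s$. Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with $\omega(0)=0$.

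\begin{definition}\label{unimodal}
A function $\phi\in C^1(\partial\Omega)$ is quantitatively unimodal with character $\{T,m,M,\omega\}$, where $m<M$, if for some $t_1\le t_2<t_3\le t_4<t_1+T$ it equals $m$ on $\Gamma_{\min}=[t_1,t_2]$, it equals $M$ on $\Gamma_{\max}=[t_3,t_4]$, and
\begin{align*}
\phi'(s)&\ge\min\{\omega(s-t_2),\omega(t_3-s)\}&&\text{on }[t_2,t_3],\\
-\phi'(s)&\ge\min\{\omega(s-t_4),\omega(t_1+T-s)\}&&\text{on }[t_4,t_1+T].
\end{align*}
A one-to-one mapping $\Phi\in C^1(\partial\Omega;\R^2)$ is quantitatively convex with character $\{T,D,\omega\}$, where $D>0$, if for each unit vector $\xi$ the function $\Phi\cdot\xi$ is quantitatively unimodal with a character $\{T,m_\xi,M_\xi,\omega\}$ such that $M_\xi-m_\xi\ge D$.
\end{definition}

The Dirichlet data, scalar or vector valued, will satisfy
\begin{equation}\label{Hdata}
|\phi'(s)-\phi'(s')|\le E|s-s'|^\alpha,\qquad s,s'\in[0,T].
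\end{equation}
The matrix $\sigma$ need not be symmetric. We assume that, for $x,x'\in\overline\Omega$,
\begin{equation}\label{sigma}
\sigma(x)\in\mathcal M_K,\qquad |\sigma_{ij}(x)-\sigma_{ij}(x')|\le E|x-x'|^\alpha,
\end{equation}
where $\mathcal M_K$ is the closed convex set of the $2\times2$ matrices $A$ such that
\[
A\xi\cdot\xi\ge K^{-1}|\xi|^2\quad\text{and}\quad|A\xi|\le K|\xi|\qquad\text{for all }\xi\in\R^2.
\]
In \cite{AN} the second condition reads $A^{-1}\eta\cdot\eta\ge K^{-1}|\eta|^2$. This implies ours, as one sees by taking $\eta=A\xi$.

The \emph{a-priori data} are $\rho_0,M_0,T,\alpha,K,E,D$ and $\omega$. The letters $c,C$ denote positive constants which depend only on them. We put $\beta=\alpha$ if $\alpha<1$, and we fix any $\beta\in(0,1)$ if $\alpha=1$.

We shall use the weak maximum principle, Harnack's inequality, and the interior smoothness of solutions when $\sigma$ is smooth \cite[Theorem 8.1, Corollaries 8.21, 8.11]{GT}, together with the following textbook facts.

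\smallskip
\noindent\emph{The Schauder estimate} \cite[Theorems 8.16, 8.33, 8.34]{GT}. Let $G$ be a bounded $C^{1,\alpha}$ domain and let $A\in C^{0,\beta}(\overline G)$ be uniformly elliptic. The problem $\dv(A\nabla w)=\dv f$ in $G$, $w=g$ on $\partial G$, has a unique $W^{1,2}$ solution, and
\begin{equation}\label{schauder}
\|w\|_{C^{1,\beta}(\overline G)}\le C_0\big(\|f\|_{C^{0,\beta}(\overline G)}+\|g\|_{C^{1,\beta}(\partial G)}\big),
\end{equation}
whenever the right hand side is finite. Here $C_0$ depends on $\beta$, on the diameter and the regularity constants of $G$, and on the ellipticity constant and the H\"older norm of $A$.

\smallskip
\noindent\emph{The degree formula} \cite[Chapter 1]{D}. Let $G$ be the interior of a $C^1$ Jordan curve. We denote by $\wind(X,\partial G)$ the winding number about the origin of a nowhere vanishing continuous field $X$ on $\partial G$. It is a homotopy invariant, and it equals $1$ for the exterior normal. If $F\in C(\overline G;\R^2)\cap C^1(G;\R^2)$ and $p\notin F(\partial G)$ is a regular value of $F$, then
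\begin{equation}\label{degree}
\wind(F-p,\partial G)=\sum_{F(x)=p}\sgn\det DF(x).
\end{equation}
By Sard's lemma, regular values are dense.

\begin{lemma}\label{boundary}
Let $\sigma$ satisfy \eqref{sigma}. Let $\phi$ be quantitatively unimodal, with $M-m\ge D$, and let it satisfy \eqref{Hdata}. Then the solution $u$ of \eqref{pde} with boundary values $\phi$ satisfies
\[
|\nabla u|\ge c\quad\text{on }\partial\Omega,\qquad \wind(\nabla u,\partial\Omega)=0.
\]
\end{lemma}

\begin{proof}
Put $w=u-m$, which is nonnegative by the maximum principle. Since $\phi-m$ and $\phi'$ vanish somewhere, \eqref{Hdata} and \eqref{schauder} give $\|w\|_{C^{1,\beta}(\overline\Omega)}\le C$. We first prove the Hopf lemma in the form
\begin{equation}\label{hopf}
\partial_\nu u\le-c\quad\text{on }\Gamma_{\min},\qquad
\partial_\nu u\ge c\quad\text{on }\Gamma_{\max}.
\end{equation}
By symmetry it suffices to consider $P\in\Gamma_{\min}$. In the coordinates of Definition \ref{domain}, set
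\[
x(z)=\big(rz_1,\ r(1+z_2)+\psi(rz_1)\big).
\]
For small $r$ this maps $B_1$ into $\Omega$, with $x(-e_2)=P$ and $x(0)=P-r\nu(P)$. The function $\widehat w(z)=w(x(z))$ solves $\dv(A\nabla\widehat w)=0$, where
\[
A=L\,\sigma(x(z))\,L^T,\qquad
L=\begin{pmatrix}1&0\\-\psi'(rz_1)&1\end{pmatrix}.
\]
Thus $\|A-A_0\|_{C^{0,\beta}(\overline{B_1})}\le Cr^\alpha$, with $A_0=\sigma(P)$. In the annulus $N=\{1/2<|z|<1\}$, the function $h=|z|^{-q}-1$, $q=2K^2$, satisfies
\[
\dv(A_0\nabla h)=q|z|^{-q-2}\Big((q+2)\frac{A_0z\cdot z}{|z|^2}-\Tr A_0\Big)\ge0.
\]
Let $k$ solve $\dv(A\nabla k)=\dv((A_0-A)\nabla h)$ in $N$, with $k=0$ on $\partial N$. Then $\dv(A\nabla(h+k))\ge0$, and $|\nabla k|\le Cr^\alpha$ by \eqref{schauder}.

We now fix $r$, in terms of the a-priori data, so small that $|\nabla k|\le q/2$, that $r\max|\nabla w|\le D/2$, and that the curve
\[
\gamma=\{Q-r\nu(Q):Q\in\partial\Omega\}
\]
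lies in $\Omega$ at distance at least $r/2$ from $\partial\Omega$. The last requirement can be met because $|\psi(t)|\le C|t|^{1+\alpha}$. Taking $Q\in\Gamma_{\max}$, we see that $\max_\gamma w\ge D/2$. The curve $\gamma$ is connected, and it is covered by at most $C$ discs of radius $r/8$ centred on it. Hence Harnack's inequality gives $w\ge c$ on $\gamma$. In particular $\widehat w(0)\ge c$, and one more application gives $\widehat w\ge c$ on $|z|=1/2$. By the maximum principle,
\[
\widehat w\ge2^{-q}c\,(h+k)\quad\text{in }N.
\]
Both sides vanish at $-e_2$, where $\partial_{z_2}(h+k)\ge q/2$ and $\partial_{z_2}\widehat w=-r\partial_\nu u(P)$. This proves \eqref{hopf}.

By the H\"older continuity of $\nabla u$, we have $|\nabla u|\ge c/2$ at the boundary points within an a-priori arc distance $\eta>0$ of $\Gamma_{\min}\cup\Gamma_{\max}$. At the other boundary points $|\nabla u|\ge|\phi'|\ge\omega(\eta)$.

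Finally, viewing vectors as complex numbers, we have $\nabla u=(\partial_\nu u+i\phi')\,\nu$ on $\partial\Omega$. As $s$ runs from $t_1$ to $t_1+T$, the first factor lies in turn on the negative real axis, in the upper half plane, on the positive real axis and in the lower half plane. So it has winding number $-1$, while $\nu$ has winding number $1$.
\end{proof}

The next two lemmas form the interior argument. In both of them $\sigma$ is smooth, but no constant depends on its derivatives.

\begin{lemma}\label{comparison}
Let $\sigma:B_R\to\mathcal M_K$ be smooth, and let $V\in C^1(\overline{B_R};\R^2)$ be $\sigma$-harmonic, with
\begin{equation}\label{frame}
0<\lambda\le|\nabla(V\cdot\xi)|\le\Lambda\quad\text{in }\overline{B_R},\quad\text{for all unit vectors }\xi.
\end{equation}
Let $G\subseteq B_R$ be the interior of a $C^1$ Jordan curve, and let $u\in C^1(\overline G)$ solve $\dv(\sigma\nabla u)=0$ in $G$. If $\nabla u\ne0$ on $\partial G$ and $\wind(\nabla u,\partial G)=0$, then
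\[
\min_{\overline G}|\nabla u|\ge\frac\lambda\Lambda\,\min_{\partial G}|\nabla u|.
\]
\end{lemma}

\begin{proof}
Exchanging $v_1$ and $v_2$ if necessary, we may assume $\det DV>0$. Define $F$, continuous on $\overline G$ and smooth in $G$, by
\begin{equation}\label{F}
\nabla u=F_1\nabla v_1+F_2\nabla v_2=DV^TF.
\end{equation}
Then $\lambda|F|\le|\nabla u|\le\Lambda|F|$. So, with $\mu=\min_{\partial G}|F|$, it suffices to show that the open set $O=\{x\in G:|F(x)|<\mu\}$ is empty.

Differentiating \eqref{F}, we find that
\[
H:=DV^TDF=\nabla^2u-F_1\nabla^2v_1-F_2\nabla^2v_2
\]
is a symmetric matrix. The functions $u,v_1,v_2$ solve the same equation
\[
\sum_{i,j}\sigma_{ij}\partial_{ij}w+b\cdot\nabla w=0,\qquad b_j=\sum_i\partial_i\sigma_{ij},
\]
and therefore
\[
\sum_{i,j}\sigma_{ij}H_{ij}=-b\cdot(\nabla u-F_1\nabla v_1-F_2\nabla v_2)=0.
\]
Since $\sigma$ is positive definite, the two eigenvalues of $H$ are either both zero or of opposite signs. Thus
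\begin{equation}\label{sign}
\text{at each point of $G$, either }DF=0\text{ or }\det DF<0.
\end{equation}

The homotopy $DV(tx)^TF(x)$, $0\le t\le1$, joins $\nabla u$ to $DV(0)^TF$ and does not vanish on $\partial G$. Hence $\wind(F,\partial G)=0$, and so $\wind(F-p,\partial G)=0$ whenever $|p|<\mu$.

If $DF\ne0$ at some point of $O$, then $F(O)$ contains a disc, by \eqref{sign} and the inverse function theorem. Hence it contains a regular value $p$. For this $p$ the left hand side of \eqref{degree} is zero and the right hand side is negative, a contradiction. So $F$ is locally constant in $O$. If there were a point $x_0\in O$, the nonempty compact set $\{x\in\overline G:F(x)=F(x_0)\}\subseteq O$ would then be open in $\R^2$, which is impossible.
\end{proof}

\begin{lemma}\label{coordinates}
Let $\sigma$ be smooth and satisfy \eqref{sigma} on all of $\R^2$, and let $R>0$. There is a $\sigma$-harmonic mapping $V\in C^1(\overline{B_R};\R^2)$ which satisfies \eqref{frame} with $\lambda,\Lambda$ depending only on $K,E,\alpha$ and $R$.
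\end{lemma}

\begin{proof}
In this proof all constants depend only on $K,E,\alpha$ and $R$. For $0<r\le R$, let $V_r$ be the $\sigma$-harmonic mapping in $B_r$ with $V_r(x)=x$ on $\partial B_r$. Let $v=V_r\cdot\xi$, where $|\xi|=1$.

The function $\widehat v(y)=v(ry)/r$ solves the equation in $B_1$ with coefficients $\sigma(ry)$, whose H\"older constant is at most $ER^\alpha$. Its boundary value $y\cdot\xi$ is a translate of the cosine, which is quantitatively unimodal with character $\{2\pi,-1,1,2t/\pi\}$. Lemma \ref{boundary} gives a constant $\kappa>0$ such that
\begin{equation}\label{circle}
|\nabla v|\ge2\kappa\quad\text{on }\partial B_r,\qquad\wind(\nabla v,\partial B_r)=0.
\end{equation}
Moreover, $Z=\widehat v-y\cdot\xi$ vanishes on $\partial B_1$ and solves
\[
\dv(\sigma(ry)\nabla Z)=\dv\big((\sigma(0)-\sigma(ry))\xi\big).
\]
By \eqref{schauder}, $\|Z\|_{C^{1,\beta}(\overline{B_1})}\le Cr^\alpha$. Since $\nabla v(x)=\xi+\nabla Z(x/r)$ and $\beta\le\alpha$, there is a constant $\Lambda$, independent of $r$, such that
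\begin{equation}\label{uniform}
|\nabla v(x)|\le\Lambda,\qquad|\nabla v(x)-\nabla v(x')|\le\Lambda|x-x'|^\beta,\qquad x,x'\in\overline{B_r}.
\end{equation}
Put $\theta=\kappa/\Lambda<1$ and $\delta=\theta^{1/\beta}$. By \eqref{circle} and \eqref{uniform},
\begin{equation}\label{layer}
|\nabla v(x)|\ge\kappa\quad\text{whenever }r-\delta\le|x|\le r.
\end{equation}
We claim that, for $n=1,2,\dots$,
\begin{equation}\label{induction}
|\nabla(V_r\cdot\xi)|\ge\Lambda\theta^n\quad\text{in }\overline{B_r},\quad\text{for all }r\le\min\{n\delta,R\}\text{ and }|\xi|=1.
\end{equation}
For $n=1$ this is \eqref{layer}. Assume \eqref{induction} for some $n$. As $\theta<1$, to prove it for $n+1$ we need only consider $n\delta<r\le\min\{(n+1)\delta,R\}$. By \eqref{circle} and \eqref{layer}, $\nabla v$ has winding number zero on $\partial B_{r-\delta}$ too. We apply Lemma \ref{comparison} in the disc $B_{r-\delta}$, to the solution $v$ and the mapping $V_{r-\delta}$. By the inductive hypothesis we may take $\lambda=\Lambda\theta^n$, and we obtain
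\[
|\nabla v|\ge\theta^n\kappa=\Lambda\theta^{n+1}\quad\text{in }\overline{B_{r-\delta}}.
\]
In the rest of $\overline{B_r}$ the same bound follows from \eqref{layer}. This proves the claim. We take $V=V_R$ and $\lambda=\Lambda\theta^{\lceil R/\delta\rceil}$.
\end{proof}

We can now prove the scalar estimate, which is Theorem 2.9 of \cite{AN}.

\begin{theorem}\label{gradient}
Let $\Omega$ be a bounded simply connected domain of class $C^{1,\alpha}$ with constants $\rho_0,M_0$, and let $\sigma$ satisfy \eqref{sigma}. Let $\phi$ satisfy \eqref{Hdata} and be quantitatively unimodal with character $\{T,m,M,\omega\}$, where $M-m\ge D$. Then the solution $u\in W^{1,2}(\Omega)$ of \eqref{pde} with boundary values $\phi$ satisfies
\[
|\nabla u|\ge c>0\quad\text{in }\overline\Omega,
\]
where $c$ depends only on the a-priori data.
\end{theorem}

\begin{proof}
We may assume $0\in\Omega$, so that $\Omega\subset B_T$. Suppose first that $\sigma$ is smooth and satisfies \eqref{sigma} on $\R^2$. By Lemma \ref{boundary}, we may apply Lemma \ref{comparison} with $G=\Omega$, $R=T$ and the mapping $V$ of Lemma \ref{coordinates}. This gives the estimate.

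In the general case, extend each entry of $\sigma$ to $\R^2$ by McShane's formula
\[
x\mapsto\min_{y\in\overline\Omega}\big(\sigma_{ij}(y)+E|x-y|^\alpha\big).
\]
Then compose with the nearest point projection of $\R^{2\times2}$ onto the convex set $\mathcal M_K$, which is $1$-Lipschitz, and mollify. We obtain smooth matrices $\sigma_\varepsilon$ which satisfy \eqref{sigma} on $\R^2$, with $2E$ in place of $E$, and converge to $\sigma$ uniformly on $\overline\Omega$. The corresponding solutions $u_\varepsilon$ with boundary values $\phi$ satisfy $|\nabla u_\varepsilon|\ge c$, and they are bounded in $C^{1,\beta}(\overline\Omega)$ by \eqref{schauder}. A subsequence converges in $C^1(\overline\Omega)$ to a solution of the original problem, which is $u$ by uniqueness.
\end{proof}

\begin{theorem}\label{jacobian}
Let $\Omega$ and $\sigma$ satisfy the hypotheses of Theorem \ref{gradient}. Let $\Phi:\partial\Omega\to\R^2$ satisfy \eqref{Hdata} and be quantitatively convex with character $\{T,D,\omega\}$. Denote by $\Sigma$ the interior of the Jordan curve $\Phi(\partial\Omega)$. Then the $\sigma$-harmonic mapping $U\in W^{1,2}(\Omega;\R^2)$ with boundary values $\Phi$ is a $C^{1,\beta}$ diffeomorphism of $\overline\Omega$ onto $\overline\Sigma=\overline{U(\Omega)}$. If $\Phi$ preserves the orientation, then
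\[
\det DU\ge c^2>0\quad\text{in }\overline\Omega,
\]
where $c$ depends only on the a-priori data. If $\Phi$ reverses it, then $\det DU\le-c^2$.
\end{theorem}

\begin{remark}
This is Theorem 2.11 of \cite{AN}. There the orientation of $\Phi$ is understood to be positive, and the bound \eqref{Hdata} belongs to the a-priori data carried over from the scalar theorem.
\end{remark}

\begin{proof}
By \eqref{schauder}, $U\in C^{1,\beta}(\overline\Omega;\R^2)$. Theorem \ref{gradient}, applied to $U\cdot\xi$, gives $|DU^T\xi|\ge c$ for every unit vector $\xi$. So both singular values of $DU$ are at least $c$. Hence $|\det DU|\ge c^2$, and $\det DU$ has constant sign in $\overline\Omega$.

The winding number of $\Phi-p$ is $0$ for $p\notin\overline\Sigma$. For $p\in\Sigma$ it is $1$ or $-1$, according to the orientation of $\Phi$. By \eqref{degree}, points outside $\overline\Sigma$ have no preimage under $U$, points of $\Sigma$ have exactly one, and $\det DU$ has the stated sign. The set $U(\Omega)$ is open and contained in $\overline\Sigma$, so it does not meet the Jordan curve $\partial\Sigma$. Since $\Phi$ is one-to-one, $U$ is a continuous bijection of $\overline\Omega$ onto $\overline\Sigma$, and hence a homeomorphism. The inverse function theorem, applied to a $C^{1,\beta}$ extension of $U$ across $\partial\Omega$, shows that $U^{-1}\in C^{1,\beta}(\overline\Sigma;\R^2)$.
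\end{proof}

\begin{remark}
Unimodality was used only through Lemma \ref{boundary}. Let $u\in C^{1,\beta}(\overline\Omega)$ be any solution of \eqref{pde} with $\nabla u\neq0$ on $\partial\Omega$ and $\wind(\nabla u,\partial\Omega)=0$. These two conditions are open in $C^1(\overline\Omega)$, so the proof of Theorem \ref{gradient} gives
\begin{equation}\label{minimum}
\min_{\overline\Omega}|\nabla u|\ge c_0\min_{\partial\Omega}|\nabla u|,
\end{equation}
where $c_0>0$ depends only on $K,E,\alpha$ and the diameter of $\Omega$.
\end{remark}

\section{The role of the hypotheses. Two examples.}\label{limits}

The H\"older bound on $\sigma$ makes the width $\delta$ of the layer in \eqref{layer} independent of $r$. The example of Meyers \cite{M}, discussed in \cite[Section 3]{AN}, shows what can happen without it. Let $a>1$, and let $\sigma(x)$ be the symmetric matrix with eigenvalue $1/a$ in the radial direction and $a$ in the tangential one. The mappings in the proof of Lemma \ref{coordinates} are then
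\[
V_r(x)=(|x|/r)^{a-1}x,\qquad\text{and}\qquad\min_{|\xi|=1}|\nabla(V_r\cdot\xi)(x)|=(|x|/r)^{a-1}.
\]
Thus \eqref{circle} still holds, but the layer has width proportional to $r$, and no finite number of steps reaches the origin. Indeed $DV_r(0)=0$, so \eqref{minimum} fails.

The dimension is essential in \eqref{sign}. In $\R^3$ the harmonic polynomials $\pm(x_1^2+x_2^2-2x_3^2)$ have Hessian determinants of opposite signs, so the equation no longer determines the sign of $\det DF$. The conclusion fails as well: Laugesen \cite{L} constructed homeomorphisms of the unit sphere whose harmonic extensions are not injective.

\end{document}
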